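\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\def\aver#1{\left\langle #1 \right\rangle}
\def\cN{{\cal N}}
\def\cD{{\cal D}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\tr{{\rm tr}\,}

\begin{document}

\title{Self-consistent flow, conformal symmetry\\ and Einstein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the flow equation approach to holography contains the linearized Einstein equation around Anti-de-Sitter (AdS) space.
We take a Euclidean conformal field theory (CFT) in $d\ge3$ dimensions with a scalar primary of dimension $\Delta<d/2$, on a sphere whose metric is deformed arbitrarily at first order.
We require that the bulk metric in the flow equation agree with the information metric induced by the flowed field.
We first prove from conformal symmetry that every asymptotically AdS solution of the linearized Einstein equation meets this requirement.
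We next prove the converse, so that the CFT determines the bulk metric uniquely up to diffeomorphisms.
We finally include relevant scalar sources, and show by the positive mass theorem that the equivalence fails at the nonlinear level for the free scalar in three dimensions.
No large $N$ limit, gravitational action or entropy formula is assumed.
\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} asserts that a conformal field theory knows about a curved space with one more dimension, and also about the equation which governs that space.
Any method that builds the bulk out of the boundary therefore faces two tests.
It has to produce the AdS geometry, and it has to explain why deformations of this geometry obey the Einstein equation.

The flow equation method \cite{AKO} passes the first test.
In Ref.~\cite{AY1}, Aoki and Yokoyama smeared a scalar primary by the free flow and identified the metric induced by the normalized flowed field with a quantum information metric.
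They proved from conformal symmetry that this metric is AdS, and asked whether the construction extends to curved backgrounds and whether it encodes linearized Einstein gravity.
In Ref.~\cite{AY2}, the result was extended to conformally flat boundaries, for which the bulk is again AdS.
In Ref.~\cite{ABOY}, a special flow, now called the conformal flow, was found for $\Delta<d/2$.
It turns conformal transformations into AdS isometries at the operator level and leads to the GKP-Witten relation (see also \cite{ABS}).
In Ref.~\cite{ABKS}, it was applied to a thermal free scalar, and the leading deviation from AdS near the boundary was matched with $f(R)$ gravity.
To our knowledge, the method has not been formulated in a Weyl covariant way beyond conformally flat boundaries, and the Einstein equation has not been derived from it.

The Einstein equation has been obtained in other frameworks.
If entanglement entropy is identified with area, it follows at first \cite{LMV,FGHMV} and second \cite{FHHPRV} order.
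Its linearization is also the Casimir equation of a bulk field which carries the representation of the stress tensor \cite{SW}.
Closest to the present work is Ref.~\cite{BNT}, where Blau, Narain and Thompson found by explicit computation that the information metric on the moduli space of one SU(2) instanton in $d=4$ stays Einstein under a first order change of the boundary metric.

In this paper we answer the two questions of Ref.~\cite{AY1} at first order around the sphere.
Instead of choosing a flow equation in advance, we write it with the metric that it induces.
Our main result is that this self-consistency condition is {\it equivalent} to the linearized Einstein equation, throughout the bulk and for an arbitrary deformation of the boundary metric.
This holds in every CFT in $d\ge3$ which has a scalar primary with $\Delta<d/2$.

We proceed in the following order.
In Sec.~\ref{sec:flow}, we introduce the self-consistent flow and state the result precisely.
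In Sec.~\ref{sec:sym}, we show by symmetry that the Einstein equation implies self-consistency.
In Sec.~\ref{sec:conv}, we prove the converse.
In Sec.~\ref{sec:beyond}, we treat scalar sources and show that the restriction to the linearized equation cannot be removed in general.
Sec.~\ref{sec:disc} contains a summary and open problems.

\section{Self-consistent flow and information metric}
\label{sec:flow}

In this section, we define the flow, solve it for the round sphere, and write down its response to a change of the metric.

\subsection{Flow equation from the induced metric}

We consider a Euclidean CFT on $S^d$, $d\ge3$, with a metric $q$, and a real scalar primary $\varphi$ of dimension $0<\Delta<d/2$.
This is the range in which the two-point function is locally integrable.
We put
\begin{equation}
\nu=\frac d2-\Delta,\qquad \lambda=\Delta(d-\Delta)=\frac{d^2}4-\nu^2 .
\end{equation}
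We use only two properties of $C_q(y,y')=\aver{\varphi(y)\varphi(y')}_q$.
The first is covariance under diffeomorphisms $\psi$ and Weyl transformations,
\begin{equation}
C_{e^{2\omega}\psi^*q}(y,y')=e^{-\Delta\omega(y)-\Delta\omega(y')}\,C_q(\psi y,\psi y').
\label{cov}
\end{equation}
The second is differentiability at the unit round metric $\bar q$.
For $q=\bar q+\epsilon h+O(\epsilon^2)$, the first order term $\delta_hC$ is a distribution which depends linearly and continuously on the smooth tensor $h$.
It is an integral of $\aver{T\varphi\varphi}$, whose explicit form will not be needed.

Let $\sigma(X)=\int K(X,y)\varphi(y)$ be a family of smeared fields labeled by the points $X$ of a $d+1$ dimensional ball, where the measure is included in $K$.
As in Ref.~\cite{AY1}, we normalize it and define the information metric by
\begin{equation}
\aver{\sigma(X)^2}_q=1,\qquad g_{MN}(X)=R^2\aver{\partial_M\sigma(X)\,\partial_N\sigma(X)}_q .
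\label{induced}
\end{equation}
To select the smearing without any background geometry, we require that the volume $\int\sqrt g$ be stationary under compactly supported variations of $\sigma$ which keep the normalization.
The variation is $-R^2\int\sqrt g\aver{\delta\sigma\,\Box_g\sigma}$, so $\Box_g\sigma$ must be proportional to $\sigma$.
Eq.~\eqref{induced} fixes the coefficient to be $-(d+1)/R^2$.
Since $R$ only sets the unit of length, we choose $R^2=(d+1)/\lambda$.
The flow equation and its initial condition are then
\begin{equation}
(\Box_g+\lambda)\sigma=0,\qquad \sigma= c\,\rho^\Delta\varphi+o(\rho^\Delta).
\label{flow}
\end{equation}
Here $c$ is a constant, and $\rho$ is a function vanishing at the boundary such that $\rho^2g$ restricts to $q$.
The initial condition means that $P[u]:=\int K u=c\rho^\Delta u+o(\rho^\Delta)$ for every smooth function $u$ on $S^d$.
It is Weyl invariant because $\rho^\Delta\varphi$ is.

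Given a trial metric $g$, we can solve \eqref{flow} and evaluate the correlators in \eqref{induced}.
We call $g$ {\it self-consistent} if \eqref{induced} holds.%
\footnote{Eqs.~\eqref{induced} and \eqref{flow} are Takahashi's equations \cite{Takahashi} for a minimal immersion into a sphere, here the unit sphere in the space of smeared fields.
Minimal immersions of hyperbolic spaces into Hilbert spheres are studied in \cite{BCG,Song,CLS}, and Poisson kernels which reproduce the metric as a Fisher metric in \cite{IS}.
The fixed point condition is analogous to that for balanced metrics \cite{Donaldson}.}
No curvature tensor appears in this definition.

\subsection{AdS solution}

We write the unit Euclidean AdS metric as
\begin{equation}
\bar g=dr^2+\sinh^2r\;\bar q=\frac1{\rho^2}\left(\frac{d\rho^2}{1-\rho^2}+(1-\rho^2)\bar q\right),\qquad \rho=\frac1{\cosh r}.
\end{equation}
We also use Poincar\'e coordinates, in which $\bar g=(dz^2+dx^2)/z^2$ and $\rho=2z/(1+z^2+x^2)$.
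Until Sec.~\ref{sec:nogo}, derivatives, contractions and bulk integrals refer to $\bar g$.
We say that a tensor is $O(\rho^a)$ if its norm and the norm of each of its covariant derivatives are bounded by constants times $\rho^a$.
The letter $\eta$ denotes a sufficiently small positive number.

For $0<s<d$, let $f_s(r)$ be the regular radial solution of $\Box f=-s(d-s)f$ with $f_s(0)=1$.
It decays exponentially at large $r$.
The mean of any solution $\Phi$ of this equation over the sphere of radius $r$ around $X$ is $f_s(r)\Phi(X)$.
Taking $\Phi=z^s$, and then using $(\sinh^dr\,f_s')'=-s(d-s)\sinh^dr\,f_s$, we get
\begin{equation}
f_s>0,\qquad f_s'<0\qquad (r>0).
\label{sign}
\end{equation}

For $g=\bar g$ and $X=(r,y)$, the solution of \eqref{flow} is $K(X,y')\propto(\cosh r-y\cdot y'\sinh r)^{\Delta-d}$.
This is the conformal flow of Ref.~\cite{ABOY}.
The two-point function $F(X,X')=\aver{\sigma(X)\sigma(X')}$ is invariant under isometries and solves \eqref{flow}.
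With a suitable $c$, which we fix from now on, it therefore equals $f_\Delta$ of the distance between $X$ and $X'$.
Since $f_\Delta=1-\lambda r^2/(2d+2)+\cdots$, the AdS metric is self-consistent.
Near the boundary,
\begin{equation}
F(X,X')=c\rho^\Delta u_{X'}(y)+O(\rho^{\Delta+\eta}),\qquad u_{X'}(y):=\aver{\varphi(y)\sigma(X')},
\label{Fasym}
\end{equation}
where $u_{X'}$ is smooth and positive.

We denote by $G$ the Green function of $-\Box-\lambda$.
It is positive and falls off as $e^{-(d-\Delta)r}$.
We have
\begin{equation}
(-\Box-\lambda)\rho^a=\big(a(d-a)-\lambda\big)\rho^a+a(a+1)\rho^{a+2}.
\end{equation}
By comparison with $\rho^a$ and local elliptic estimates, $G$ maps $O(\rho^a)$ to $O(\rho^a)$ for $\Delta<a<d-\Delta$.
Moreover, a solution of $(\Box+\lambda)f=0$ which is $o(\rho^\Delta)$ vanishes, by the maximum principle for $f/f_\Delta$.

\subsection{First order response}

We now put $q=\bar q+\epsilon h$ and $g=\bar g+\epsilon\gamma$, and work at first order in $\epsilon$.
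We call a smooth $\gamma$ {\it asymptotically AdS with boundary value} $h$ if, near the boundary,
\begin{equation}
\gamma=\rho^{-2}\Big(h+\sum_j\rho^{s_j}\gamma^{(j)}\Big)+O(\rho^a),\qquad 0<s_j\le\frac d2<a .
\label{class}
\end{equation}
The sum is finite, and the components of $\gamma^{(j)}$ in the coordinates $(\rho,y^i)$ are arbitrary smooth functions of $y$.
This class contains the Fefferman-Graham expansions and is preserved by the AdS isometries.
Its definition involves no field equation.

The first order change of the Laplacian is
\begin{equation}
D_\gamma f=-\nabla^M(\gamma_{MN}\nabla^Nf)+\tfrac12\nabla^M(\tr\gamma)\nabla_Mf .
\label{Dg}
\end{equation}
For the metric $g=\bar g+\epsilon\rho^{-2}h$ we have $(\Box_g+\lambda)(\rho^\Delta u)=O(\rho^{\Delta+2})$ for all small $\epsilon$, and the remaining terms in \eqref{class} decay.
Hence $D_\gamma P[u]=O(\rho^{\Delta+\eta})$, and the change of the flow at fixed initial value is $\delta P[u]=GD_\gamma P[u]$.
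Since $F(\cdot,X')=P[u_{X'}]$, the two-point function of the flowed field changes by
\begin{align}
\delta F(X,X')&=U_\gamma(X,X')+U_\gamma(X',X)+\iint K(X,y)K(X',y')\,\delta_hC(y,y'),
\label{dF}\\
U_\gamma(X,X')&:=\int dY\,G(X,Y)\,D_\gamma F(Y,X'),
\label{U}
\end{align}
where $D_\gamma$ acts on $Y$.
The failure of \eqref{induced} at first order is measured by
\begin{equation}
\cN[\gamma](X):=\delta F(X,X),\qquad
\cD_{MN}[\gamma](X):=R^2\,\partial_M\partial'_N\delta F(X,X')\big|_{X'=X}-\gamma_{MN}(X).
\end{equation}
Both are linear in $\gamma$, and by \eqref{cov} they are covariant under the AdS isometries.

Let $E_{MN}[\gamma]$ be the first order term of $R_{MN}+d\,g_{MN}$.
Our claim is that, {\it for every asymptotically AdS perturbation $\gamma$,}
\begin{equation}
\boxed{\quad \cN[\gamma]=0\ \ \text{and}\ \ \cD_{MN}[\gamma]=0\qquad\Longleftrightarrow\qquad E_{MN}[\gamma]=0 .\quad}
\label{main}
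\end{equation}
{\it Moreover, a self-consistent $\gamma$ exists for every smooth $h$, and it is unique up to $\cL_\xi\bar g$ with $\xi=O(\rho^\eta)$.}

\section{Self-consistency from conformal symmetry}
\label{sec:sym}

In this section, we prove that $E=0$ implies $\cN=\cD=0$.
As in the derivation of the AdS metric in Ref.~\cite{AY1}, symmetry makes it unnecessary to evaluate any integral.

\subsection{Gauge transformations}
\label{sec:gauge}

We first show that $\cN=\cD=0$ for $\gamma=\cL_\xi\bar g$, where
\begin{equation}
\xi=\zeta^i(y)\partial_i-\omega(y)\rho\,\partial_\rho+O(\rho^\eta).
\label{xi}
\end{equation}
The boundary value is $h=\cL_\zeta\bar q+2\omega\bar q$.
By \eqref{cov}, $\delta_hC$ is obtained by acting with $\zeta\cdot\partial-\Delta\omega$ on each argument of $C$.
The last term of \eqref{dF} is thus
\begin{equation}
P[(\zeta\cdot\partial-\Delta\omega)u_{X'}](X)+(X\leftrightarrow X').
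\end{equation}
The Lie derivative of the flow equation gives $(-\Box-\lambda)\,\xi\cdot\partial F=D_\gamma F$.
Hence $\xi\cdot\partial F-U_\gamma$ solves the homogeneous equation in $X$.
Reading off its boundary value from \eqref{Fasym}, we find
\begin{equation}
\xi\cdot\partial F(X,X')-U_\gamma(X,X')=P[(\zeta\cdot\partial-\Delta\omega)u_{X'}](X).
\end{equation}
Therefore $\delta F=(\xi\cdot\partial+\xi\cdot\partial')F$.
It follows that $\cN=\xi\cdot\partial\,1=0$ and $\cD=\cL_\xi\bar g-\gamma=0$.

\subsection{Linearized Einstein metrics}

We need two known facts \cite{GL,Lee}.
\begin{itemize}
\item[(E1)] For every smooth $h$ there is an asymptotically AdS solution $\gamma[h]$ of $E=0$ with boundary value $h$, which depends linearly and continuously on $h$.
\item[(E2)] An asymptotically AdS solution of $E=0$ with $h=0$ equals $\cL_\xi\bar g$ for some $\xi=O(\rho^\eta)$.
\end{itemize}
We recall how they follow from Theorem C and Propositions D and E of Ref.~\cite{Lee}.
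Let $\Delta_L$ be the Lichnerowicz operator.
These results show that $\Delta_L+2d$ on symmetric tensors and $-\Box+d$ on vectors, which have no $L^2$ kernel on AdS, are invertible on $O(\rho^a)$ fields for $0<a<d$.
With $(b\gamma)_N=\nabla^M\gamma_{MN}-\frac12\nabla_N\tr\gamma$ we have
\begin{equation}
2E[\gamma]=(\Delta_L+2d)\gamma+\cL_{b\gamma}\bar g,\qquad b\,\cL_\xi\bar g=(\Box-d)\xi,\qquad b\,E[\gamma]=0 .
\label{Eid}
\end{equation}
For (E2), we solve $(\Box-d)\xi=b\gamma$.
Then $\Delta_L+2d$ annihilates $\gamma-\cL_\xi\bar g$, which must vanish.
For (E1), the linearized Fefferman-Graham series \cite{FG}, truncated and cut off in the interior, gives $\gamma_0$ with $E[\gamma_0]=O(\rho^d)$.
We put $\gamma_1=-2(\Delta_L+2d)^{-1}E[\gamma_0]$, which is $O(\rho^a)$ for all $a<d$.
Eq.~\eqref{Eid} gives $(\Box-d)b\gamma_1=0$, hence $b\gamma_1=0$ and $E[\gamma_0+\gamma_1]=0$.

\subsection{A selection rule}
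\label{sec:rule}

The center $r=0$ of AdS is fixed by $SO(d+1)$.
Let $t[h]$ be a scalar or a symmetric two-tensor at the center, which is linear and continuous in $h$ and covariant under $SO(d+1)$.
We show that {\it if $t$ vanishes for all $h=\cL_\zeta\bar q+2\omega\bar q$, then it vanishes for all $h$.}

Each component of $t$ has the form $\int_{S^d}k^{ij}h_{ij}$.
The kernel $k$ is smooth, because it is covariant under a group acting transitively on $S^d$.
By assumption it is traceless and conserved.
For a scalar, and for the trace of a tensor, $k$ is rotation invariant and traceless, hence zero.
It remains to consider $e^{MN}t_{MN}$ with a constant traceless symmetric matrix $e$.
At a point $y\in S^d$, the map $e\mapsto k(y)$ commutes with the stabilizer $SO(d)$, under which $e$ contains spin $2$ exactly once.
By Schur's lemma, $k_{ij}$ is a constant $\alpha$ times the traceless tangential part of $e$.
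In terms of $p(y)=e^{MN}y_My_N$, which obeys $\nabla^2p=-2(d+1)p$ on $S^d$, this reads
\begin{equation}
k_{ij}=\alpha\Big(\frac12\nabla_i\nabla_jp+\frac{d+1}d\,p\,\bar q_{ij}\Big),\qquad
\nabla^ik_{ij}=-\alpha\,\frac{(d-1)(d+2)}{2d}\,\nabla_jp .
\end{equation}
Conservation forces $\alpha=0$, which proves the selection rule.

We apply it to the values of $\cN$ and $\cD$ at the center for $\gamma=\gamma[h]$.
They are linear and continuous in $h$.
By (E2) and Sec.~\ref{sec:gauge}, they are the same for all solutions of $E=0$ with the same boundary value.
They are therefore covariant under $SO(d+1)$.
For $h=\cL_\zeta\bar q+2\omega\bar q$ we may use the solution $\cL_\xi\bar g$ of \eqref{xi}, for which they vanish.
Thus $\cN$ and $\cD$ vanish at the center for every asymptotically AdS solution of $E=0$.
Any point can be moved to the center by an isometry, which preserves the set of these solutions.
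Hence $\cN=\cD=0$ everywhere.
This proves one direction of \eqref{main} and, by (E1), the existence statement.%
\footnote{The selection rule can also be applied to $E_{MN}$ itself.
Consider any rule $h\mapsto\gamma$ which is linear and continuous, sends $\cL_\zeta\bar q+2\omega\bar q$ to a bulk diffeomorphism, and is conformally covariant up to bulk diffeomorphisms.
Since $E$ is gauge invariant, the same argument gives $E[\gamma]=0$.
This gives a symmetry explanation of the first order Einstein property found in Ref.~\cite{BNT}.}

\section{Einstein equation from self-consistency}
\label{sec:conv}

In this section, we prove the converse, for which symmetry is not enough.
Let $\gamma$ be self-consistent with boundary value $h$.
By Sec.~\ref{sec:sym}, $\gamma-\gamma[h]$ is self-consistent with boundary value zero.
It therefore suffices to show that {\it a self-consistent $\gamma$ with $h=0$ equals $\cL_\xi\bar g$ with $\xi=O(\rho^\eta)$.}
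The last term of \eqref{dF} is now absent.
We first remove the terms $\rho^{s_j}$ in \eqref{class}, and then treat the normalizable remainder.

\subsection{Non-normalizable modes}
\label{sec:power}

Let $s\le d/2$ be the smallest exponent in \eqref{class}.
For $\xi=\rho^{s+1}(v(y)\partial_\rho+v^i(y)\partial_i)$, the leading terms of $\cL_\xi\bar g$ in the components $\rho\rho$, $\rho i$ and $ij$ are $\rho^{s-2}$ times $2sv$, $(s+1)v_i$ and $-2v\bar q_{ij}$.
By subtracting such a term, we can arrange that the coefficient of $\rho^{s-2}$ in $\gamma$ is the sum of a traceless tangential tensor and a multiple of $d\rho^2+\bar q$.
We show that this coefficient vanishes.

We place an arbitrary boundary point at $x=0$ in Poincar\'e coordinates, and let $\psi_t(x,z)=(tx,tz)$.
The tensors $t^{-s}\psi_t^*\gamma$ are self-consistent.
Since $\rho\le2z$, they and their derivatives are bounded by constants times $z^s$, uniformly in $t$.
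As $t\to0$ they converge locally, with derivatives, to
\begin{equation}
\gamma_*=2\Phi\,\bar g+z^{s-2}e_{ij}dx^idx^j,\qquad \Phi=\Phi_0z^s,\qquad e_{ii}=0,
\end{equation}
where the constants $\Phi_0$ and $e_{ij}$ represent the leading coefficient at the chosen point.
The integrands in \eqref{U} for $\cN$ and $\cD$ are bounded by a constant times $(G+|G'|)(r)\,e^{-\Delta r}z(Y)^s$, with $r$ the distance from $X$ to $Y$.
This is integrable, because the spherical mean of $z^s$ is proportional to $f_s(r)$.
By dominated convergence, $\cN[\gamma_*]=\cD[\gamma_*]=0$.

We first evaluate $\cN[\gamma_*]$, to which $e_{ij}$ cannot contribute by rotation invariance.
Eq.~\eqref{Dg} gives $D_{2\Phi\bar g}F=2\lambda\Phi F+(d-1)\nabla\Phi\cdot\nabla F$.
Averaging over spheres around $X$, we obtain
\begin{equation}
\cN=S(s)\,\Phi,\qquad
S(s)=2\,{\rm vol}(S^d)\int_0^\infty dr\,\sinh^dr\;G(r)\big[\,2\lambda f_\Delta f_s+(d-1)f_\Delta'f_s'\,\big].
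\label{S}
\end{equation}
By \eqref{sign}, $S(s)>0$ for $0<s<d$.
Hence $\Phi_0=0$.

We next evaluate $\cD_{ij}[\gamma_*]$, for which now $D_{\gamma_*}=-z^{s+2}e_{ij}\partial_i\partial_j$.
In terms of modified Bessel functions,
\begin{align}
F(X,X')&=A\int d^dp\;e^{ip(x-x')}(zz')^{d/2}K_\nu(pz)K_\nu(pz'),\\
G(X,X')&=\int\frac{d^dp}{(2\pi)^d}\,e^{ip(x-x')}(zz')^{d/2}\,{\cal G}(pz,pz'),
\end{align}
where ${\cal G}(u,v)=I_\nu(\min(u,v))K_\nu(\max(u,v))$.
Self-consistency of $\bar g$ fixes $A$ by $R^2A\int d^dp\,p^2K_\nu(p)^2=d$.
We substitute these into \eqref{U} and use the angular average $p_ip_j\,e_{kl}p_kp_l\to2p^4e_{ij}/(d(d+2))$.
The result is
\begin{align}
\cD_{ij}&=\big(B(s)-1\big)z^{s-2}e_{ij},\\
B(s)&=\frac4{(d+2)Z}\int_0^\infty\!\!\int_0^\infty du\,dv\;u^{1+s}\,v^{d+1-s}\,K_\nu(u)\,{\cal G}(u,v)\,K_\nu(v),
\end{align}
with $Z=\int_0^\infty v^{d+1}K_\nu(v)^2dv$.
By the symmetry $u\leftrightarrow v$, the powers may be replaced by $(uv)^{1+d/2}\cosh[(s-\frac d2)\log\frac uv]$.
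The rest of the integrand is positive, so $B(s)\le B(0)$ for $0\le s\le d$.

To compute $B(0)$ we use
\begin{equation}
\int_0^\infty du\,u\,{\cal G}(u,v)K_\nu(u)=-\tfrac12\big(vK_\nu'(v)+\nu K_\nu(v)\big).
\end{equation}
This holds because $-\partial_v^2-v^{-1}\partial_v+1+\nu^2v^{-2}$ maps both sides to $K_\nu$, while both are $o(v^{-\nu})$ at $v=0$ and decay at infinity.
An integration by parts then gives
\begin{equation}
B(s)\le B(0)=1-\frac{2\nu}{d+2}<1 .
\end{equation}
Hence $e_{ij}=0$.%
\footnote{The value of $B(0)$ provides a check of Sec.~\ref{sec:sym}.
For constant traceless $h_{ij}=e_{ij}$ on flat space, the boundary propagator $p^{-2\nu}$ changes by $\nu\, e_{ij}p_ip_j\,p^{-2\nu-2}$.
The last term of \eqref{dF} then adds exactly $2\nu/(d+2)$ to $B(0)$, so that $\cD_{ij}=0$.}

The term of order $\rho^s$ has thus been removed.
The gauge transformation produces only the further exponents $s+1,s+2,\dots$.
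After finitely many repetitions we arrive at $\gamma=O(\rho^a)$ with $a>d/2$, and we may take $a<d-\Delta$.

\subsection{Normalizable modes}

Let $\cH$ be the real Hilbert space of smeared fields $\int f\varphi$ on the round sphere, with the two-point function as inner product.
This product is positive, since its eigenvalue on spherical harmonics of degree $\ell$ is a positive multiple of $\Gamma(\ell+\Delta)/\Gamma(\ell+d-\Delta)$.
The conformal group acts on $\cH$ by a unitary representation $\pi$, and the unperturbed flow obeys $\sigma(\psi X)=\pi(\psi)\sigma(X)$.
In particular, all covariant derivatives of $\sigma$ have constant norm.
The change of the flowed field,
\begin{equation}
V=G\,D_\gamma\sigma ,
\end{equation}
is therefore an $\cH$-valued function of order $O(\rho^a)$, and $V$ and $\nabla V$ are square integrable.
Since $U_\gamma(X,X')=\aver{V(X)\sigma(X')}$, self-consistency reads
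\begin{equation}
\aver{V\sigma}=0,\qquad\gamma_{MN}=R^2\aver{\partial_MV\,\partial_N\sigma+\partial_NV\,\partial_M\sigma}.
\end{equation}

We subtract $\cL_\xi\bar g$ from $\gamma$, with $\xi_M=R^2\aver{V\partial_M\sigma}=O(\rho^a)$.
This subtracts $\xi\cdot\partial\sigma$ from $V$, after which $\aver{V\partial_M\sigma}=0$.
Then
\begin{equation}
\gamma_{MN}=2R^2\aver{\partial_MV\,\partial_N\sigma}=-2R^2\aver{V\,\nabla_M\nabla_N\sigma},
\end{equation}
which is traceless by the flow equation.
Let $\Pi_1(X)$ be the orthogonal projection onto the span of the $\partial_M\sigma(X)$, so that $|\gamma|^2=4R^2\|\Pi_1\nabla V\|^2$.
We take the inner product of $(-\Box-\lambda)V=-\nabla^M(\gamma_{MN}\nabla^N\sigma)$ with $V$ and integrate by parts, which gives
\begin{equation}
\int\big(\|\nabla V\|^2-\lambda\|V\|^2\big)=2\int\|\Pi_1\nabla V\|^2 .
\label{energy}
\end{equation}
In the next subsection we prove the following inequality.
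If $V$ and $\nabla V$ are square integrable, and $V$ is orthogonal to $\sigma$ and $\partial_M\sigma$ at each point, then
\begin{equation}
\int\big(\|\nabla V\|^2-\lambda\|V\|^2\big)\ \ge\ \Big(\frac{2d+2}{d+2}\Big)^2\int\|\Pi_1\nabla V\|^2 .
\label{hardy}
\end{equation}
For $d\ge3$ the coefficient is at least $64/25>2$.
Eqs.~\eqref{energy} and \eqref{hardy} then force $\Pi_1\nabla V=0$, that is, $\gamma=0$.

\subsection{Stability inequality}

We prove \eqref{hardy} by completing a square.
At the center, $\cH$ is the orthogonal sum of the spaces $\cH_\ell$ of harmonics of degree $\ell$, with projections $\Pi_\ell$.
The field $\sigma$ spans $\cH_0$.
Its derivatives $\partial_M\sigma=\pi_M\sigma$ span $\cH_1$, where $\pi_M$ generates the translation along the $M$-th geodesic through the center.

For $f\in\cH_\ell$, let $(y_Mf)_\pm$ be the parts of $y_Mf$ of degree $\ell\pm1$.
Applying the Laplacian of $S^d$ to $y_Mf$ gives $\nabla y_M\cdot\nabla f=-\ell(y_Mf)_++(\ell+d-1)(y_Mf)_-$.
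Since smearing functions have conformal weight $d-\Delta$,
\begin{equation}
\pi_Mf=(d-\Delta)y_Mf-\nabla y_M\cdot\nabla f=(\ell+d-\Delta)(y_Mf)_+-(\ell-1+\Delta)(y_Mf)_- .
\end{equation}
We write this as $\pi_M=L^+_M-L^-_M$.
Unitarity says that $L^-_M$ is the adjoint of $L^+_M$.
The identities $y_My_M=1$ and $y_M\nabla y_M=0$, where $M$ is summed, give
\begin{equation}
\big(y_M(y_Mf)_+\big)_-=\frac{\ell+d-1}{2\ell+d-1}f,\qquad \big(y_M(y_Mf)_-\big)_+=\frac{\ell}{2\ell+d-1}f .
\end{equation}
Thus $L^-_ML^+_M$ and $L^+_ML^-_M$ act on $\cH_\ell$ as the numbers
\begin{equation}
m^+_\ell=\Big[\big(\ell+\tfrac d2\big)^2-\nu^2\Big]\frac{\ell+d-1}{2\ell+d-1},\qquad
m^-_\ell=\Big[\big(\ell-1+\tfrac d2\big)^2-\nu^2\Big]\frac{\ell}{2\ell+d-1},
\label{mpm}
\end{equation}
respectively, and $m^+_\ell+m^-_\ell=\lambda+\ell(\ell+d-1)$.

We now introduce the symmetric operators
\begin{equation}
W_M=\sum_{\ell\ge0}w_\ell\,\big(L^+_M\Pi_\ell+\Pi_\ell L^-_M\big),\qquad w_\ell=\frac d{2\ell+d}.
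\end{equation}
They are bounded by \eqref{mpm}, and they form a vector under $SO(d+1)$.
Conjugation with $\pi(\psi)$ therefore extends them to an operator-valued vector field on AdS, with $\nabla_MW_N=[\pi_M,W_N]$ at the center.
Let $V$ be a finite sum of smooth vectors of $\cH$ multiplied by smooth functions of compact support.
Integration by parts gives
\begin{equation}
\int\|\nabla V\|^2=\int\|\nabla V-WV\|^2+\int\aver{V\,QV},\qquad Q=-\nabla^MW_M-W^MW_M .
\end{equation}
At the center, $Q$ commutes with $SO(d+1)$, so it acts on $\cH_\ell$ as a number.
Collecting the terms which preserve the degree, we find
\begin{align}
Q_\ell&=2w_\ell m^+_\ell-2w_{\ell-1}m^-_\ell-w_\ell^2m^+_\ell-w_{\ell-1}^2m^-_\ell\nonumber\\
&=\lambda+\ell(\ell+d-1)-(1-w_\ell)^2m^+_\ell-(1+w_{\ell-1})^2m^-_\ell .
\end{align}
Here $1-w_\ell=\ell/(\ell+\frac d2)$ and $1+w_{\ell-1}=(\ell+d-1)/(\ell-1+\frac d2)$.
Dropping $\nu^2$ in \eqref{mpm}, we get
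\begin{equation}
(1-w_\ell)^2m^+_\ell+(1+w_{\ell-1})^2m^-_\ell\le\frac{\ell^2(\ell+d-1)+\ell(\ell+d-1)^2}{2\ell+d-1}=\ell(\ell+d-1).
\end{equation}
Hence $Q\ge\lambda$ at the center, and by covariance everywhere.
We conclude that
\begin{equation}
\int\big(\|\nabla V\|^2-\lambda\|V\|^2\big)\ge\int\|\nabla V-WV\|^2 .
\label{square}
\end{equation}
Since $W$ is bounded, this extends by density to all $V$ for which $V$ and $\nabla V$ are square integrable.

Finally suppose that $\Pi_0V=\Pi_1V=0$ at each point.
For $e\in\cH_1$, the vector $\exp(t\pi_M)e$ stays orthogonal to $V$ along the $M$-th geodesic.
Differentiating at $t=0$ gives $\Pi_1\nabla_MV=-L^-_M\Pi_2V$.
On the other hand, $\Pi_1W_MV=w_1L^-_M\Pi_2V$.
At the center, and hence everywhere,
\begin{equation}
\Pi_1(\nabla_MV-W_MV)=(1+w_1)\,\Pi_1\nabla_MV,\qquad 1+w_1=\frac{2d+2}{d+2}.
\end{equation}
Keeping only this component on the right of \eqref{square}, we obtain \eqref{hardy}.
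The equivalence \eqref{main} and the uniqueness statement are now established.%
\footnote{The difference of the two sides of \eqref{energy} is proportional to the second variation of the volume, so \eqref{hardy} says that the conformal flow is a stable extremum.
In the limit $\Delta\to d/2$ the flow becomes the embedding which Besson, Courtois and Gallot showed to be calibrated \cite{BCG}.}

\section{Scalar sources and nonlinear effects}
\label{sec:beyond}

In this section, we examine how far the equivalence \eqref{main} extends.

\subsection{Relevant scalar sources}

Let ${\cal O}$ be a scalar primary of dimension $0<s<d$, $s\neq d/2$.
We turn on a smooth source $\epsilon J$ in addition to $\epsilon h$.
This adds $\int J\aver{\varphi\varphi{\cal O}}$ to $\delta_hC$ in \eqref{dF}, and the three-point function is absolutely integrable in this range.
Conformal symmetry gives \cite{ABOY}
\begin{equation}
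\int J\aver{\sigma(X)^2\,{\cal O}}=\kappa\,\Psi(X),\qquad \Psi(X)=\int dy'\,\frac{J(y')}{(\cosh r-y\cdot y'\sinh r)^s},
\end{equation}
with a constant $\kappa$ proportional to the coefficient of $\aver{\varphi\varphi{\cal O}}$.
We claim that {\it an asymptotically AdS $\gamma$ is self-consistent if and only if}
\begin{equation}
E[\gamma-2\Phi\bar g]=0,\qquad\text{where}\quad\Phi=-\frac{\kappa}{S(s)}\Psi .
\label{scalar}
\end{equation}
The information metric thus differs from an Einstein metric by a Weyl factor, which obeys $\Box\Phi=s(s-d)\Phi$.
This is in line with the scalar mode found near the boundary in Ref.~\cite{ABKS}.

The tensor $2\Phi\bar g$ is of the form \eqref{class} with $h=0$, because $\Psi$ has an expansion in the powers $\rho^{s+k}$ and $\rho^{d-s+k}$, $k=0,1,\dots$, with logarithms only beyond the order $\rho^{d/2}$.
By linearity and \eqref{main}, it is enough to show that this tensor is self-consistent in the presence of $J$.
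The derivation of \eqref{S} applies to $\Phi$, so $\cN=S(s)\Phi+\kappa\Psi=0$.
Next, for any solution of the flow equation, $N=\aver{\sigma^2}$ and $H_{MN}=\aver{\partial_M\sigma\partial_N\sigma}$ satisfy
\begin{equation}
\tr H=\big(\tfrac12\Box+\lambda\big)N,\qquad \nabla^MH_{ML}-\tfrac12\nabla_L\tr H=-\tfrac12\lambda\nabla_LN
\end{equation}
with respect to $g$.
Inserting $N=1$ and $R^2H=g+\epsilon\cD$, we see that $\cD$ is traceless and conserved.
By covariance, the kernel which expresses $\cD(X)$ in terms of $J(y')$ is invariant under the $SO(d)$ fixing $X$ and $y'$.
There is only one such traceless structure, so $\cD_{MN}=\alpha\,(\nabla_M\nabla_N-\frac1{d+1}\bar g_{MN}\Box)\Psi$ with a constant $\alpha$.
Its divergence is $-\alpha\frac d{d+1}\big(s(d-s)+d+1\big)\nabla_N\Psi$.
Hence $\alpha=0$, which proves \eqref{scalar}.

\subsection{An obstruction at the nonlinear level}
\label{sec:nogo}

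We take the conformally coupled free scalar in $d=3$, for which $\Delta=1/2$.
Let $q$ be a metric of positive scalar curvature on $S^3$ which is not conformally equivalent to the round one.
It may be arbitrarily close to $\bar q$.
We show that {\it no smoothly conformally compact Einstein metric $g$ with boundary metric $q$ is self-consistent.}

Here $C_q$ is the Green function of the conformal Laplacian.
With $l$ the geodesic distance of $q$, the function $C_q-1/(4\pi l)$ is continuous near the diagonal.
By the positive mass theorem, its diagonal value $m(y)$ is strictly positive under our assumptions \cite{Schoen,LP}.
Near the boundary we write $g=(dz^2+q+O(z^2))/z^2$, and we extend $z$ to a positive function in the interior.
The spectrum of $-\Box_g$ is $[9/4,\infty)$ \cite{LeeSpec}.
Thus $-\Box_g-\lambda$ has a positive Green function $G$, and $Gz^a\lesssim z^a$ for $\frac12<a<\frac52$ by Theorem C of Ref.~\cite{Lee}.

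For $X=(z,y)$ we approximate the kernel of the flow by the flat one,
\begin{equation}
K^{(0)}(X,y')=\frac{3c}{4\pi}\,\frac{z^{5/2}}{\big(z^2+l(y,y')^2\big)^{5/2}},
\end{equation}
cut off smoothly at small fixed values of $z$ and $l$.
As $z\to0$,
\begin{equation}
\int K^{(0)}u=cz^{1/2}u+o(z^{1/2}),\qquad
\sup_{y''}\int dy'\,K^{(0)}(X,y')\,C_q(y',y'')\lesssim z^{-1/2}.
\label{K0}
\end{equation}
Acting on $K^{(0)}$, the operator $\Box_g$ differs from the AdS Laplacian by terms of the form $z^3\partial_z$, $z^2l\,\partial_l$, $z^4\partial_y$ and $z^4\partial_y^2$ with bounded coefficients.
The error ${\cal E}=(\Box_g+\lambda)K^{(0)}$, including the terms from the cutoff, therefore obeys $|{\cal E}|\lesssim z^{9/2}(z^2+l^2)^{-5/2}$.
Hence $\int|{\cal E}|\lesssim z^2$ and $\sup_{y''}\int|{\cal E}|\,C_q\lesssim z^{3/2}$.
The exact kernel is $K^{(0)}+G{\cal E}$, and $G{\cal E}$ inherits these two bounds.
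Together with \eqref{K0}, they show that $G{\cal E}$ contributes at most of order $z^{3/2}$ to $\aver{\sigma^2}$.

It remains to evaluate $\iint K^{(0)}K^{(0)}C_q$.
In normal coordinates around $y$, distances and volume elements differ from the flat ones by relative errors $O(|y'|^2+|y''|^2)$.
The term $1/(4\pi l)$ thus gives the flat space value $1$, up to an error of order $z^2|\log z|$.
The continuous part of $C_q$ is evaluated by \eqref{K0}.
We obtain
\begin{equation}
\aver{\sigma(X)^2}_q=1+c^2\,m(y)\,z+o(z).
\end{equation}
Since $m>0$, this contradicts \eqref{induced}.
There is no conflict with \eqref{main}, because $m$ is non-negative and vanishes on the round sphere, so that its first order variation is zero.

\section{Discussion}
\label{sec:disc}

We have studied a flow equation whose metric is the information metric of the flowed field itself.
The definition makes sense for any boundary metric, and on the round sphere it is solved by the conformal flow and AdS space.
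For an arbitrary first order deformation of the sphere, we proved that it is equivalent to the linearized Einstein equation.
At this order the geometry, in units of the AdS radius, is therefore independent of the CFT and of the primary which is flowed.
The equivalence rests on two ingredients.
(a) By diffeomorphism and Weyl invariance, no gauge invariant scalar or symmetric two-tensor in the bulk can respond linearly to the boundary metric.
(b) The self-consistency condition has no zero modes other than diffeomorphisms, as expressed by $S>0$, $B<1$ and the inequality \eqref{hardy}.

Our analysis is Euclidean and perturbative, and it requires an operator with $\Delta<d/2$.
We have not shown that a self-consistent metric exists for a finite deformation of the sphere.
The absence of zero modes is a natural starting point for an implicit function argument like that of Ref.~\cite{GL}.

Sec.~\ref{sec:nogo} shows that such a metric will in general not be Einstein.
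The obstruction $m$ is the renormalized expectation value of $\varphi^2$, which suggests that a bulk scalar is excited by the curvature.
The second order correction involves $\aver{TT\varphi\varphi}$, which is not fixed by symmetry.
It would be interesting to find the conditions on this correlator under which the Einstein equation persists, and to compare them with the known criteria for a holographic CFT.

\begin{thebibliography}{99}
\small
\bibitem{Maldacena} J.~M.~Maldacena, Adv. Theor. Math. Phys. {\bf 2} (1998) 231, hep-th/9711200.
\bibitem{AKO} S.~Aoki, K.~Kikuchi and T.~Onogi, PTEP {\bf 2015} (2015) 101B01.
\bibitem{AY1} S.~Aoki and S.~Yokoyama, ``Flow equation, conformal symmetry and AdS geometry,'' PTEP {\bf 2018} (2018) 031B01, arXiv:1707.03982.
\bibitem{AY2} S.~Aoki and S.~Yokoyama, ``AdS geometry from CFT on a general conformally flat manifold,'' Nucl. Phys. B {\bf 933} (2018) 262, arXiv:1709.07281.
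\bibitem{ABOY} S.~Aoki, J.~Balog, T.~Onogi and S.~Yokoyama, ``Special flow equation and GKP-Witten relation,'' arXiv:2204.06855.
\bibitem{ABS} S.~Aoki, J.~Balog and K.~Shimada, ``Derivation of the GKP-Witten relation by symmetry without Lagrangian,'' arXiv:2411.16269.
\bibitem{ABKS} S.~Aoki, J.~Balog, K.~Kawana and K.~Shimada, ``Bulk modified gravity from a thermal CFT by the conformal flow,'' arXiv:2308.01076.
\bibitem{LMV} N.~Lashkari, M.~B.~McDermott and M.~Van Raamsdonk, JHEP {\bf 04} (2014) 195, arXiv:1308.3716.
\bibitem{FGHMV} T.~Faulkner, M.~Guica, T.~Hartman, R.~C.~Myers and M.~Van Raamsdonk, JHEP {\bf 03} (2014) 051, arXiv:1312.7856.
\bibitem{FHHPRV} T.~Faulkner, F.~M.~Haehl, E.~Hijano, O.~Parrikar, C.~Rabideau and M.~Van Raamsdonk, JHEP {\bf 08} (2017) 057, arXiv:1705.03026.
\bibitem{SW} J.~Sonner and B.~Withers, ``Linear gravity from conformal symmetry,'' arXiv:1810.12923.
\bibitem{BNT} M.~Blau, K.~S.~Narain and G.~Thompson, ``Instantons, the information metric, and the AdS/CFT correspondence,'' hep-th/0108122.
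\bibitem{Takahashi} T.~Takahashi, ``Minimal immersions of Riemannian manifolds,'' J. Math. Soc. Japan {\bf 18} (1966) 380.
\bibitem{BCG} G.~Besson, G.~Courtois and S.~Gallot, Geom. Funct. Anal. {\bf 5} (1995) 731.
\bibitem{Song} A.~Song, ``Spherical volume and spherical Plateau problem,'' arXiv:2202.10636.
\bibitem{CLS} R.~Caniato, X.~Li and A.~Song, ``Area rigidity for the regular representation of surface groups,'' arXiv:2508.19480.
\bibitem{IS} M.~Itoh and H.~Satoh, ``The Fisher information metric, Poisson kernels and harmonic maps,'' Differential Geom. Appl. {\bf 29} (2011) S107.
\bibitem{Donaldson} S.~K.~Donaldson, ``Scalar curvature and projective embeddings, I,'' J. Differential Geom. {\bf 59} (2001) 479.
\bibitem{GL} C.~R.~Graham and J.~M.~Lee, ``Einstein metrics with prescribed conformal infinity on the ball,'' Adv. Math. {\bf 87} (1991) 186.
\bibitem{Lee} J.~M.~Lee, ``Fredholm operators and Einstein metrics on conformally compact manifolds,'' Mem. Amer. Math. Soc. {\bf 183} (2006), math/0105046.
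\bibitem{FG} C.~Fefferman and C.~R.~Graham, ``The ambient metric,'' arXiv:0710.0919.
\bibitem{Schoen} R.~Schoen, ``Conformal deformation of a Riemannian metric to constant scalar curvature,'' J. Differential Geom. {\bf 20} (1984) 479.
\bibitem{LP} J.~M.~Lee and T.~H.~Parker, ``The Yamabe problem,'' Bull. Amer. Math. Soc. {\bf 17} (1987) 37.
\bibitem{LeeSpec} J.~M.~Lee, ``The spectrum of an asymptotically hyperbolic Einstein manifold,'' Comm. Anal. Geom. {\bf 3} (1995) 253.
\end{thebibliography}

\end{document}
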